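# The Optimal Dimension for Neighborhood-Preserving Data Visualization

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many coordinates does a given dataset need before its neighborhood structure can be drawn faithfully? We answer this question up to a constant factor for every neighborhood graph. For any fixed separation $\alpha<1$, the least Euclidean dimension in which neighbors lie within distance $1$ and non-neighbors at distance at least $\alpha$ is $\Theta(1+\Lambda+\log p)$. Here $p$ is the largest number of cliques needed to cover one neighborhood, and $\Lambda$ comes from a semidefinite program whose dual solutions are Poincaré inequalities. The proof gives a polynomial-time algorithm whose output has optimal dimension up to a constant factor whenever the clique number is bounded. On arbitrary graphs the same guarantee holds if pairs with a common neighbor need not be separated, and without this exception it is NP-hard. We also characterize and approximate the sphericity of every bounded-degree graph up to a constant factor. The main tool is a nonlinear dimension reduction for subsets of Hilbert space of polynomial growth, with target dimension linear in the growth exponent.

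## 1. Introduction

Methods such as t-SNE and UMAP build a neighborhood graph from the data and then look for a few coordinates in which that graph can be seen. Snoeck, Bergam and Verma (2025) showed that this is impossible for most graphs: a typical graph on $n$ vertices needs dimension of order $\log n$. A practitioner, however, holds one particular graph and wants to know how many dimensions it needs. Snoeck et al. determine this in general metric spaces for graphs of constant diameter. They ask which data can be preserved in constant dimension, how manifold-type inputs behave, and whether preservation can be carried out by an algorithm.

We address these questions in Euclidean space, using their notion of preservation.

**Definition 1 (preservation dimension).** A map $f$ from the vertices of $G=(V,E)$ to a metric space *$\alpha$-preserves* $G$ if, for some $r>0$, adjacent vertices are mapped to distance less than $r$ and distinct non-adjacent vertices to distance at least $\alpha r$. Let $D_\alpha(G)$ be the least $m\ge1$ such that $G$ can be $\alpha$-preserved in Euclidean $\mathbb R^m$.

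Snoeck et al. measure $\mathbb R^m$ by its doubling dimension, which is $\Theta(m)$. Components can be embedded separately and moved apart, so we assume that $G$ is connected and has $n\ge2$ vertices.

The answer involves two quantities. The first is local. Write $N[v]$ for the closed neighborhood of $v$, and let $p(G)$ be the maximum over $v$ of the least number of cliques that partition $N[v]$. The second measures how far the graph can be pulled apart in unlimited dimension.

**Definition 2 (spreading dimension).** Fix any maximal independent set $I\subseteq V$. Call $f:V\to\ell_2$ *feasible* if $\|f(u)-f(v)\|\le1$ whenever $u\sim v$. For $1\le N\le|I|$ and $0<\alpha\le\frac12$, put

$$
\gamma_N=\max_{f\text{ feasible}}\ \min_{\substack{v\in I,\ S\subseteq I\\|S|=N}}\ \frac1N\sum_{u\in S}\|f(u)-f(v)\|^2,
\qquad
\Lambda_\alpha(G)=\max_N\frac{\log N}{\log\big((2+\gamma_N)/\alpha\big)} .
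$$

Our results hold for every choice of $I$.

- **Preservation in Euclidean Space.** For every graph and every $\alpha\le\frac12$, with absolute constants,
$$
D_\alpha(G)=\Theta\Big(1+\Lambda_\alpha(G)+\frac{\log p(G)}{\log(1/\alpha)}\Big).
$$
Any fixed $\alpha\in(\frac12,1)$ costs only a constant factor more than $\alpha=\frac12$ (Theorem 6). In particular, the threshold graph of a point set of doubling dimension $\delta$ in Hilbert space needs only $O(\delta)$ coordinates (Corollary 11).

- **Computing the Embedding.** In polynomial time we find an $\alpha$-preserving embedding of dimension $O(D_\alpha(G)+\log\omega(G))$, where $\omega$ is the clique number. The additive term disappears if pairs with a common neighbor need not be separated. Otherwise no constant-factor approximation exists unless $\mathrm P=\mathrm{NP}$ (Theorem 12).

- **Recoverability of Sparse Graphs.** For graphs of bounded degree, the sphericity is $\Theta(1+\Lambda_{1/2}(G))$, and a representation of that dimension can be found in polynomial time (Theorem 13).

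## 2. Related Work

### 2.1 The Dimension of a Graph

The closest earlier result is due to Krauthgamer and Lee (2007). They studied a conjecture of Levin and of Linial, London and Rabinovich (1995), and its Euclidean variant, in which edges must be short and all vertices separated. Suppose that balls of radius $t\ge2$ have at most $t^\rho$ vertices, with $\rho$ minimal. They proved that the dimension lies between $\Omega(\rho)$ and $O(\rho\log\rho)$, and that both extremes occur. Growth thus determines the dimension up to a logarithmic factor and no better. To our knowledge this was the best general estimate for an individual graph. Bernshteyn and Yu (2023) obtain dimension linear in the asymptotic growth rate when nearby vertices may collide. We borrow from Krauthgamer and Lee the use of doubly exponential scales and of a final coloring step.

The *sphericity* of $G$ (Maehara, 1984) is the least dimension in which the vertices can be placed at distinct points so that the edges are exactly the pairs within distance $1$. Deciding whether it is at most $2$ is NP-hard (Breu and Kirkpatrick, 1998). It is $O(\Delta^2\log n)$ for maximum degree $\Delta$ (Frankl and Maehara, 1988), and $\Omega(\log n)$ for bounded-degree expanders by the Poincaré inequality (see Altschuler and Tikhomirov, 2025).

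Constraints like those in Definition 2 were used for graph bandwidth by Blum, Konjevod, Ravi and Vempala (2000). Pemmaraju and Pirwani (2007) embed unit disk graphs in the plane with a polylogarithmic loss in $\alpha$. We keep $\alpha$ and lose a constant factor in the dimension.

### 2.2 Dimension Reduction

The lemma of Johnson and Lindenstrauss (1984) uses $O(\log n)$ coordinates. One cannot replace $\log n$ by a function of the doubling dimension $\delta$ while preserving all distances (OpenAI, 2026). Weaker guarantees are possible, for nearest-neighbor queries (Indyk and Naor, 2007) and for snowflaked distances (Gottlieb and Krauthgamer, 2015; Bartal, Recht and Schulman, 2011). The last of these works uses $O(\delta\log\delta)$ coordinates. Our application assumes only a bound on growth, and it cannot afford the logarithm.

We take the Gaussian kernel from the last two papers, and the interleaving of scales from Assouad (1983). Our hierarchy of defects follows multiscale arguments of Gács (2001), and we count its configurations in the manner of Ráth (2015).

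## 3. Preliminaries

We write $B(x,t)$ for the closed ball of radius $t$. A set is *$\epsilon$-separated* if distinct points are at distance at least $\epsilon$. A metric space has *doubling dimension* at most $\delta$ if every open ball is covered by $2^\delta$ open balls of half the radius. For $\mathbb R^m$ we may take $\delta=3m$. Iterating the definition gives the following.

**Observation 3.** *In doubling dimension $\delta$, an open ball of radius $t\ge\epsilon$ is covered by at most $(4t/\epsilon)^\delta$ open balls of radius $\epsilon/2$. It therefore contains at most that many points of an $\epsilon$-separated set.*

Since $I$ is maximal, we can assign to each vertex $v$ a *center* $c(v)\in I\cap N[v]$. The sets $c^{-1}(a)\subseteq N[a]$ are called *cells*. Adjacent vertices have centers at graph distance at most $3$.

The symbol $R_*$ denotes a sufficiently large absolute constant. Algorithms that output coordinates may perform real arithmetic, evaluate elementary functions and draw Gaussian samples at unit cost. Proofs not given in the main text appear in Appendix B.

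### 3.1 Elementary Observations about the Spreading Dimension

**Observation 4.** *A feasible map of value at least $\gamma_N/2$, and hence an estimate of $\Lambda_\alpha(G)$ within a factor of $2$, can be computed in deterministic polynomial time.*

*Proof.* Translate one vertex to the origin. Then $\gamma_N$ is the value of a semidefinite program in the Gram matrix of the other vertices. The feasible Gram matrices are bounded because $G$ is connected, and a regular simplex of side $\frac12$ is strictly feasible. For each $v$, the worst set $S$ is found by sorting, so the ellipsoid method applies (Grötschel, Lovász and Schrijver, 1988). A simplex of side $1$ gives $\gamma_N\ge\frac12$ for $N\ge2$, so constant additive accuracy suffices. Halving $\gamma_N$ changes $\log((2+\gamma_N)/\alpha)$ by a factor of at most $2$. ∎

As with Euclidean distortion (Linial et al., 1995), duality gives a spectral description.

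**Proposition 5.** *The number $\gamma_N$ is the least $\gamma\geq 0$ with the following property. There are probability distributions $\mu$ on edges and $\nu$ on the pairs $(v,S)$ of Definition 2 such that, for all $\phi:V\to\mathbb R$,*

$$
\mathbb E_{(v,S)\sim\nu}\ \frac1N\sum_{u\in S}(\phi(u)-\phi(v))^2\ \le\ \gamma\ \mathbb E_{ab\sim\mu}(\phi(a)-\phi(b))^2 .
$$

*Proof.* Summing the inequality over the coordinates of a feasible map gives $\gamma_N\le\gamma$. Conversely, the minimax theorem provides $\nu$ for which the maximum of the $\nu$-average over feasible maps is $\gamma_N$. This maximization is a bounded, strictly feasible semidefinite program. Its dual optimum consists of nonnegative edge weights, of total $\gamma_N$, whose Laplacian form dominates the left side. Normalizing the weights gives $\mu$. ∎

## 4. Preservation in Euclidean Space

**Theorem 6.** *For every connected graph $G$, the following hold with absolute constants.*

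*(i) If $0<\alpha\le\frac12$, then*
$$
D_\alpha(G)=\Theta\Big(1+\Lambda_\alpha(G)+\frac{\log p(G)}{\log(1/\alpha)}\Big).
$$

*(ii) If $\frac12<\alpha<1$, then*
$$
D_{1/2}(G)\le D_\alpha(G)\le O\Big(\frac{\log(2/(1-\alpha))}{(1-\alpha)^2}\Big)\,D_{1/2}(G).
$$

By Proposition 5, a graph that needs many dimensions must contain a neighborhood with a large clique partition, or satisfy a strong Poincaré inequality. Up to constants there is no other obstruction.

For example, fix $\alpha$ and compare a cubic expander with a complete binary tree. Both have growth exponent $\Theta(\log n/\log\log n)$. In the expander, $|I|\ge n/4$ and the spectral gap gives $\gamma_{|I|}=O(1)$, so the dimension is $\Theta(\log n)$. In the tree, mapping the edges to orthonormal vectors gives $\gamma_N=\Omega(\log N)$, and the diameter gives $\gamma_N=O(\log^2n)$. The dimension is therefore $\Theta(\log n/\log\log n)$.

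### 4.1 Lower Bounds

**Lemma 7.** *Let $\alpha\le\frac12$. If $G$ is $\alpha$-preserved in a subset of $\ell_2$ of doubling dimension at most $\delta$, where $\delta\ge1$, then $\Lambda_\alpha(G)\le3\delta$ and $\log p(G)\le3\delta\log(1/\alpha)$.*

*Proof.* Scale the embedding $f$ so that $r=1$. Then $f$ is feasible and its values on $I$ are $\alpha$-separated. For each $N$, some pair $(v,S)$ has average squared distance at most $\gamma_N$. At least $N/2$ points of $S$ are then mapped within $\sqrt{2\gamma_N}<2+\gamma_N$ of $f(v)$. Put $L=(2+\gamma_N)/\alpha\ge4$. Observation 3 gives $N\le2(4L)^\delta\le L^{3\delta}$.

The image of $N[v]$ lies in an open unit ball, which is covered by $(4/\alpha)^\delta\le\alpha^{-3\delta}$ open balls of radius $\alpha/2$. The vertices mapped into any one of these balls form a clique. ∎

### 4.2 Upper Bounds

The semidefinite program provides an embedding in which balls contain few points, but its dimension may be as large as $n$. The next theorem reduces the dimension to the growth exponent.

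**Theorem 8 (flattening).** *Let $d\ge1$ be an integer and $\beta\ge R_*$. Let $X\subset\ell_2$ be finite and $1$-separated, with $|X\cap B(x,t)|\le t^d$ for all $x\in X$ and $t\ge\beta$. There is a map $g:X\to\mathbb R^{O(d)}$ such that*

$$
\begin{aligned}
\|g(x)-g(y)\|&\le\beta^{-1/4}\|x-y\|&&\text{for all }x,y,\\
\|g(x)-g(y)\|&\ge\|x-y\|^{1/16}&&\text{whenever }\|x-y\|\ge\beta .
\end{aligned}
$$

*It can be found in expected time polynomial in $|X|$ and $\log(2+\operatorname{diam}X)$.*

The difficulty lies at bounded scales. There, a Gaussian map with $O(d)$ coordinates fails at a given point with probability $e^{-\Theta(d)}$. The usual way to remove all failures is to localize the randomness and apply the local lemma. But localization requires a radius polynomial in $d$, and a ball of that radius may contain $d^{\Theta(d)}$ points. This costs a factor of $\log d$ in the dimension.

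We instead sample $\operatorname{polylog}d$ Gaussian maps and let each of them fail in some places. Failures at well-separated points are nearly independent, so they form a sparse hierarchy of clusters. At each point we then take a linear combination of the maps. We choose its coefficients from the top of the hierarchy downward, turning away from the maps that fail in each cluster. Larger clusters leave more room to turn, so the total cost in Lipschitz constant is a geometric series. The details are in Appendix B.1.

**Lemma 9.** *Let $\alpha\le\frac12$, let $d\ge\max(1,\Lambda_\alpha(G))$ be an integer, and let $\beta\ge\max(R_*,1/\alpha)$. There are a map $g:V\to\mathbb R^{O(d)}$ and a symmetric reflexive relation on $I$, called* closeness, *such that:*

1. *each center is close to at most $\beta^{10d}$ centers;*
2. *if $u\sim v$, then $c(u)$ and $c(v)$ are close, and $\|g(u)-g(v)\|\le3\beta^{-1/4}$;*
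3. *if $c(u)$ and $c(v)$ are not close, then $\|g(u)-g(v)\|\ge2$.*

*Proof.* For $i\ge1$, let $N_i=\lceil(2^i\beta)^{5d}\rceil$. Whenever $N_i\le|I|$, choose a feasible map $f_i$ of value at least $\gamma_{N_i}/2$. Since $\Lambda_\alpha\le d$,

$$
2+\gamma_{N_i}\ \ge\ \alpha(2^i\beta)^5\ \ge\ 32^i\beta^4. \tag{1}
$$

Let $(e_a)_{a\in I}$ be orthonormal, and put $x_a=e_a\oplus\bigoplus_i2^{-i}f_i(a)$. The set $X=\{x_a:a\in I\}$ is $1$-separated.

If $B(x_a,2^i\beta)$ contained $N_i$ points of $X$, we would have $4^{-i}\gamma_{N_i}/2\le4^i\beta^2$, contradicting (1). So this ball contains at most $(2^i\beta)^{5d}$ points. The same bound is trivial when $N_i>|I|$. Given $t\ge\beta$, choose $i\ge1$ with $t\le2^i\beta\le2t$. We obtain $|X\cap B(x_a,t)|\le(2t)^{5d}\le t^{10d}$.

Apply Theorem 8 with exponent $10d$, and let $g(v)$ be the image of $x_{c(v)}$. Call $a$ and $b$ close if $\|x_a-x_b\|<\beta$. Properties 1 and 3 follow, since $\beta^{1/16}\ge2$. If $u\sim v$, then $\|x_{c(u)}-x_{c(v)}\|^2\le2+9\sum_i4^{-i}\le5$, which gives property 2. ∎

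It remains to separate vertices whose centers are close. A coloring does this.

**Lemma 10.** *Let $\alpha\in(0,1)$, and partition every cell into at most $q$ blocks. There is a map $V\to\mathbb R^m$ under which edges have length less than $1$ and vertices in different blocks are at distance at least $\alpha$, where*

$$
m=\begin{cases}
O\big(1+\Lambda_\alpha(G)+\log q/\log(1/\alpha)\big),&\alpha\le\frac12,\\[2pt]
O\big((1-\alpha)^{-2}\log\frac2{1-\alpha}\cdot(1+\Lambda_{1/2}(G)+\log q)\big),&\alpha>\frac12 .
\end{cases}
$$

*For fixed $\alpha$, given the blocks, it can be found in expected polynomial time.*

*Proof.* Let $\bar\alpha=\min(\alpha,\frac12)$. By Observation 4 we can find an integer $d\ge\max(1,\Lambda_{\bar\alpha})$ with $d=O(1+\Lambda_{\bar\alpha})$. Apply Lemma 9 with parameter $\bar\alpha$ and
$$
\beta=\max\big(R_*,\ 1/\alpha,\ (7/(1-\alpha))^4\big).
$$
Color the blocks greedily so that distinct blocks with close centers get different colors. This takes $Q\le\min(n,q\beta^{10d})$ colors. Lemma 16 assigns a point to each color, with all pairwise distances in $[\alpha,(1+\alpha)/2]$. Append to $g(v)$ the point assigned to the color of its block.

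An edge now has length at most $3\beta^{-1/4}+(1+\alpha)/2<1$. Vertices in different blocks either have different colors or have centers that are not close. In both cases they are at distance at least $\alpha$. The bound on $m$ follows from Lemma 16, because $\log\beta=O(\log(1/\alpha))$ for $\alpha\le\frac12$, and $\log\beta=O(\log\frac2{1-\alpha})$ otherwise. ∎

*Proof of Theorem 6.* Each cell lies in a closed neighborhood, so it can be partitioned into at most $p(G)$ cliques. Use these as the blocks in Lemma 10. Distinct non-adjacent vertices lie in different blocks, so the resulting map $\alpha$-preserves $G$. Lemma 7 with $\delta=3D_\alpha(G)$ gives the matching lower bound in (i). Part (ii) follows from the second case of Lemma 10, part (i) at $\alpha=\frac12$, and monotonicity in $\alpha$. ∎

### 4.3 Intrinsically Low-Dimensional Data

**Corollary 11.** *Fix $\alpha\in(0,1)$, and suppose that $G$ is $\alpha$-preserved in a metric space $\mathcal X$ of doubling dimension at most $\delta$, where $\delta\ge1$.*

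*(i) If $\mathcal X\subseteq\ell_2$, then $D_\alpha(G)=O_\alpha(\delta)$.*

*(ii) In general, $D_\alpha(G)=O_\alpha(\delta\log2\delta)$.*

Part (i) is immediate from Lemma 7 and Theorem 6. It applies to the graph joining points at distance less than $r$ in any sample from a manifold of doubling dimension $\delta$ in the ambient Euclidean metric. The bound does not depend on $r$, the sample size or the ambient dimension.

Part (ii) is essentially the bound of Krauthgamer and Lee, extended to dense graphs. Together with Theorem 6, it shows that a family of graphs can be preserved in bounded doubling dimension exactly when $\Lambda_{1/2}$ and $p$ are bounded on it.

## 5. Computing the Embedding

The only step above that is not efficient is the partition of a cell into cliques.

**Theorem 12.** *Fix $\alpha\in(0,1)$.*

*(i) In expected polynomial time one can $\alpha$-preserve any graph $G$ in Euclidean space of dimension $O_\alpha(D_\alpha(G)+\log\omega(G))$.*

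*(ii) In expected polynomial time one can map any graph $G$ into Euclidean space of dimension $O_\alpha(D_\alpha(G))$, so that edges have length less than $1$ and all pairs at graph distance at least $3$ are at distance at least $\alpha$.*

*(iii) It is NP-hard to approximate $D_\alpha(G)$ within any constant factor, even for graphs of diameter at most $2$.*

*Proof.* For (i), apply Lemma 10 with singleton blocks. A cell has at most $p(G)\omega(G)$ vertices, so Theorem 6 gives the stated dimension. For (ii), let each cell be one block. Two vertices in the same cell are at graph distance at most $2$.

For (iii), take a graph $H$ on $n$ vertices. Form $G$ from the complement of $H$ by adding a vertex $a$ adjacent to all others. With $I=\{a\}$, the spreading dimension is $0$ and $p(G)=\chi$, the chromatic number of $H$. Hence $D_\alpha(G)=\Theta_\alpha(1+\log\chi)$.

A constant-factor approximation would give a number $L$ with $\ln\chi\le L\le C(1+\ln\chi)$, for a constant $C\ge1$. Then $\min(e^L,n)$ is at least $\chi$, and exceeds it by a factor of at most
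$$
\min(e^C\chi^{C-1},\,n/\chi)\le e\,n^{1-1/C}.
$$
But for every $\epsilon>0$ it is NP-hard to approximate the chromatic number within $n^{1-\epsilon}$ (Zuckerman, 2007). ∎

Singleton blocks separate all pairs of vertices, adjacent or not. Any embedding with this property needs dimension $\Omega_\alpha(\log(\Delta+1))$ by Observation 3, where $\Delta$ is the maximum degree. So for the Euclidean problem of Krauthgamer and Lee, the algorithm in (i) is a constant-factor approximation on all graphs.

## 6. Recoverability of Sparse Graphs

When $\alpha\ge1$, the graph can be recovered from its embedding by thresholding. In bounded degree this costs only a further constant factor.

**Theorem 13.** *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and let $1\le\alpha\le\sqrt{1+1/(4\Delta)}$. Both $D_\alpha(G)$ and the sphericity of $G$ lie between*
$$
\Omega\big(1+\Lambda_{1/2}(G)\big)\qquad\text{and}\qquad O(\Delta^2\log\Delta)\cdot\big(1+\Lambda_{1/2}(G)\big).
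$$
*An embedding attaining the upper bound can be found in expected polynomial time.*

For bounded degree, this replaces the $\log n$ of Frankl and Maehara by a quantity that is tight for every graph. By Observation 4, the value of the sphericity can be estimated within a constant factor in deterministic polynomial time. The proof replaces the coloring in Lemma 10 by random vectors that are slightly correlated along edges; see Appendix B.2.

## 7. Discussion

Theorem 6 turns the compressibility barriers of Snoeck et al. into a test that can be run on a single dataset. For a graph of bounded degree, the semidefinite program leads to an embedding, and its dual certifies that no embedding is shorter by more than a constant factor.

The constants in our proof are very large, so the results do not decide whether a graph fits in two or three dimensions. We also leave open the case $\alpha\ge1$ for unbounded degree, the exact order of the preservation dimension in general metric spaces, and the question of Snoeck et al. about preserving only a fraction of the neighborhoods.

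## Appendix A. Useful Supporting Results

**Lemma 14 (Moser and Tardos, 2010).** *Consider $J$ events determined by finitely many independent random variables. Suppose each event has probability at most $\eta$ and shares variables with at most $Q$ events, itself included, where $e\eta Q\le1$. Repeatedly choose any event that occurs and resample its variables. After $O(J)$ resamplings in expectation, no event occurs.*

**Lemma 15 (standard Gaussian estimates).** *If $\xi\sim\mathcal N(0,I_m/m)$, $t>0$ and $0<\epsilon<1$, then*
$$
\mathbb P[\|\xi\|\le t]\le(\sqrt e\,t)^m,\qquad
\mathbb P[\|\xi\|\ge t]\le2^{m/2}e^{-mt^2/4},\qquad
\mathbb P\big[\,|\|\xi\|^2-1|\ge\epsilon\,\big]\le2e^{-m\epsilon^2/8}.
$$

**Lemma 16.** *For $\alpha\in(0,1)$ and $Q\ge1$, there are $Q$ points in $\mathbb R^m$ with pairwise distances in $[\alpha,(1+\alpha)/2]$, where $m=O(1+(1-\alpha)^{-2}\log Q)$. If $\alpha\le\frac12$, one can take $m=O(1+\log Q/\log(1/\alpha))$. Random sampling finds such points with constant probability.*

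*Proof.* For $\alpha>\frac18$, apply a Gaussian matrix to a regular simplex and rescale. The last estimate of Lemma 15, with $\epsilon$ a small multiple of $1-\alpha$, and a union bound give the claim.

For $\alpha\le\frac18$, choose uniform points in a ball of radius $\frac14$. A given pair is within distance $\alpha$ with probability at most $(4\alpha)^m\le\alpha^{m/3}$. If $m\ge6\log Q/\log(1/\alpha)$, then with probability at least $\frac12$ no pair is that close. ∎

The next construction is standard for spaces of subexponential growth.

**Lemma 17.** *Let $R\ge R_*$ and $d\ge1$. Let $(X,\varrho)$ be a finite metric space with $|B(x,t)|\le t^d$ for all $x$ and all $t\ge R$. Put $L=(Rd)^2$. There are nonnegative unit vectors $\psi_x\in\mathbb R^X$, supported on $B(x,L)$, such that $\|\psi_x-\psi_y\|\le8\varrho(x,y)/R$.*

*Proof.* Let $w_x(z)=\max(0,e^{-\varrho(x,z)/R}-e^{-L/R})$ and $\psi_x=w_x/\|w_x\|$. Note that $\|w_x\|\ge w_x(x)\ge\frac12$. Put $\tau=\varrho(x,y)/R$. The claim is trivial for $\tau>1$. For $\tau\le1$, both $w_x$ and $w_y$ vanish outside $B(x,2L)$, and
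$$
|w_x(z)-w_y(z)|\le2\tau e^{-\varrho(x,z)/R}\le2\tau\big(w_x(z)+e^{-L/R}\big).
$$
Since $e^{-L/R}(2L)^{d/2}\le(2Rd\,e^{-Rd})^d\le\frac12$, we get $\|w_x-w_y\|\le4\tau\|w_x\|$. Finally, $\|\psi_x-\psi_y\|\le2\|w_x-w_y\|/\|w_x\|$. ∎

## Appendix B. Omitted Proofs

### B.1 Proofs from Preservation in Euclidean Space

Let $X,d,\beta$ be as in Theorem 8. Until the end of its proof, all balls are taken in $X$. The growth hypothesis survives an increase of $d$, and it always holds with exponent $\lceil\log_2|X|\rceil$. We may therefore assume $d_0\le d\le d_0+\log_2|X|$, for a large absolute constant $d_0$. Put

$$
m=300d,\qquad s=\lceil\log_2(8+2\ln d)\rceil,\qquad k=2^s(s+1)^2 .
$$

Since $s=O(\log\log d)$, we can choose $d_0$ so that

$$
20^s\le d\qquad\text{and}\qquad(s+1)(1+\ln k)\le d. \tag{2}
$$

**Lemma 18 (one scale).** *For $R\ge\beta$ and $\lambda=R^{1/8}$, one can find in expected polynomial time a map $h:X\to\mathbb R^m$ such that:*

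1. *$\|h(x)\|\le\lambda$ for all $x$;*
2. *$\|h(x)-h(y)\|\le11\lambda\|x-y\|/R$ for all $x,y$;*
3. *$\|h(x)-h(y)\|\ge1/(2\lambda)$ whenever $R\le\|x-y\|\le R^4$.*

*Proof of Theorem 8, given Lemma 18.* Let $R_j=\beta^{4^j}$. For each $j\ge0$ with $R_j\le\operatorname{diam}X$, let $g_j$ be $R_j^{1/2}$ times the map of Lemma 18 at scale $R_j$. Then $g_j$ is bounded by $R_j^{5/8}$ and is $11R_j^{-3/8}$-Lipschitz. Define
$$
g=\Big(\sum_{j\text{ even}}g_j,\ \sum_{j\text{ odd}}g_j\Big)\in\mathbb R^{2m}.
$$
Its Lipschitz constant is at most $22\beta^{-3/8}\le\beta^{-1/4}$.

Suppose $R_j\le\|x-y\|\le R_{j+1}$, and consider the sum that contains $g_j$. The term $g_j$ separates $x$ and $y$ by at least $R_j^{3/8}/2$. The earlier terms contribute at most $4R_j^{5/128}$, by boundedness. The later terms contribute at most $22R_{j+2}^{-3/8}R_{j+1}=22R_j^{-2}\le1$. Hence $\|g(x)-g(y)\|\ge R_j^{1/4}\ge\|x-y\|^{1/16}$. ∎

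We now prove Lemma 18. Put $T=R^4$ and $r_t=20^tR^5$ for $0\le t\le s$.

**The random matrices.** The kernel $e^{-\|x-y\|^2/R^2}$ is positive semidefinite on $\ell_2$. Independently for each $z\in X$, let $\Gamma_z$ be a random function from $X$ to $m\times k$ matrices. Its $mk$ entries are independent centered Gaussian processes with covariance $e^{-\|x-y\|^2/R^2}/m$. With $\psi_x$ and $L$ from Lemma 17, set
$$
M(x)=\sum_z\psi_x(z)\,\Gamma_z(x).
$$
The matrix $M(x)$ depends only on the $\Gamma_z$ with $z\in B(x,L)$. The entries of $M$ are independent processes with covariance $K(x,y)/m$, where
$$
0\le K(x,y)=e^{-\|x-y\|^2/R^2}\langle\psi_x,\psi_y\rangle\le e^{-\|x-y\|^2/R^2}.
$$
Put $\sigma_{xy}=\sqrt{2-2K(x,y)}$ and $\tau=\|x-y\|/R$. Lemma 17 gives $1-K(x,y)\le\tau^2+32\tau^2$. Also $2(1-e^{-\tau^2})\ge\min(1,\tau^2)$. Therefore

$$
\min(1,\|x-y\|/R)\ \le\ \sigma_{xy}\ \le\ 9\|x-y\|/R. \tag{3}
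$$

In particular $\sigma_{xy}\ge1/R$ for $x\ne y$. Define $Z_{xx}=M(x)$, and $Z_{xy}=(M(x)-M(y))/\sigma_{xy}$ for $0<\|x-y\|\le T$. Each of these matrices has independent $\mathcal N(0,1/m)$ entries.

**Defects and cascades.** A *test located at $x$* is a triple $(x,y,A)$, where $y\in B(x,T)$ and $A\subseteq[k]$ is a set of columns with $1\le|A|\le s+1$. The test is a *defect* if some unit vector $\theta\in\mathbb R^k$ supported on $A$ has $\|Z_{xy}\theta\|\notin[1/\lambda,\lambda]$.

A *$0$-pattern with root $x$* is a single test located at $x$. A *$(t+1)$-pattern with root $x$* is the union of two $t$-patterns, with roots $x$ and $x'$, where
$$
4r_t<\|x-x'\|\le19r_t .
$$
By induction, a $t$-pattern consists of $2^t$ tests, all located in $B(x,r_t)$. The two halves of a $(t+1)$-pattern are thus more than $2r_t$ apart. The *columns* of a pattern are the union of its sets $A$. A *$t$-cascade* is a $t$-pattern all of whose tests are defects.

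Let $\mathcal E_x$ be the event that, for some $0\le t\le s$, there are $2^{s-t}$ $t$-cascades with roots in $B(x,4r_t)$ and with pairwise disjoint sets of columns.

**Lemma 19.** *We have $\mathbb P[\mathcal E_x]\le(s+1)R^{-d2^s}$. The events $\mathcal E_x$ satisfy the hypothesis of Lemma 14 with respect to the variables $\Gamma_z$.*

*Proof.* *Discretizing the directions.* For each $A$, fix a $\lambda^{-2}$-net of the unit sphere of $\mathbb R^A$, of size at most $(3\lambda^2)^{s+1}$. If $(x,y,A)$ is a defect, then some net vector $\theta$ satisfies

$$
\|Z_{xy}\theta\|>\lambda/2\quad\text{or}\quad\|Z_{xy}\theta\|<2/\lambda. \tag{4}
$$

Indeed, if the operator norm of $Z_{xy}$ on $\mathbb R^A$ exceeds $\lambda$, approximate a top singular vector. Otherwise approximate a unit vector whose image has length less than $1/\lambda$. The error in its image is at most $\lambda\cdot\lambda^{-2}$.

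*The probability of one configuration.* Fix $t$ and a list of $2^{s-t}$ $t$-patterns with disjoint sets of columns. Together they contain $N=2^s$ tests. Fix a net vector $\theta_i$ for each test, and put $\xi_i=Z_{x_iy_i}\theta_i\in\mathbb R^m$.

The $m$ coordinates of the family $(\xi_1,\dots,\xi_N)$ are independent Gaussian vectors in $\mathbb R^N$. They have a common covariance $\Sigma/m$, with $\Sigma_{ii}=1$. If tests $i$ and $i'$ belong to different patterns, then $\Sigma_{ii'}=0$, because their columns are disjoint.

Within its own pattern, the tests other than $i$ fall into groups of sizes $2^j$, for $0\le j<t$. Those in group $j$ are located more than $2r_j$ from $x_i$. For such a test $i'$, the sets $\{x_i,y_i\}$ and $\{x_{i'},y_{i'}\}$ are at least $2r_j-2T\ge r_j$ apart. Using $\sigma\ge1/R$, we obtain
$$
\sum_{i'\ne i}|\Sigma_{ii'}|\ \le\ \sum_{j\ge0}2^j\cdot4R^2e^{-r_j^2/R^2}\ \le\ \tfrac12 .
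$$
So the eigenvalues of $\Sigma$ lie in $[\frac12,\frac32]$. The joint density of the $\xi_i$ is then at most $3^{mN/2}$ times that of $N$ independent $\mathcal N(0,\frac3{2m}I_m)$ vectors. By Lemma 15, the probability that all $N$ vectors satisfy (4) is at most

$$
\Big[3^{m/2}\big((3/\lambda)^m+2^{m/2}e^{-m\lambda^2/24}\big)\Big]^N\le\lambda^{-mN/2}\le R^{-18dN}. \tag{5}
$$

*Counting configurations.* Let $n_t$ be the largest number of ways to choose the locations in a $t$-pattern with a given root. Then $n_0=1$ and $n_t\le n_{t-1}^2r_t^d$. Hence
$$
\log n_t\le d\sum_{j=1}^t2^{t-j}\log(20^jR^5)\le2^td\log(400R^5).
$$
The root can be chosen in at most $(4r_t)^d\le(400R^5)^{2^td}$ ways. Locations thus account for at most $R^{12d}$ choices per test. For each test there are at most $T^d=R^{4d}$ choices of $y$. By (2), there are at most $(3\lambda^2k)^{s+1}\le(Rk)^{s+1}\le R^d$ choices of $A$ and $\theta$. The number of configurations is therefore at most $R^{17dN}$. Combining this with (5) and summing over $t$ proves the probability bound.

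*Dependence.* The event $\mathcal E_x$ depends only on the $\Gamma_z$ with $\|z-x\|\le5r_s+T+L$. By (2), twice this radius is at most $R^6d^2$. So $\mathcal E_x$ shares variables with at most $(R^6d^2)^d\le R^{d(6+2\ln d)}$ events. Since $2^s\ge8+2\ln d$, the product in Lemma 14 is at most $e(s+1)R^{-2d}\le1$. ∎

The next step is deterministic. It chooses the coefficients $\theta(x)$, together with a set $F(x)$ of columns that are forbidden at $x$.

**Lemma 20.** *Given $M$, in polynomial time one can either exhibit an event $\mathcal E_x$ that occurs, or find unit vectors $\theta(x)\in\mathbb R^k$ and sets $F(x)\subseteq[k]$ with the following properties.*

*(a) Every defect $(x,y,A)$ has $A\cap F(x)\ne\emptyset$.*

*(b) If $\|x-y\|\le T$, then $\operatorname{supp}\theta(x)\cap F(y)=\emptyset$.*

*(c) If $\|x-y\|\le T$, then $|\operatorname{supp}\theta(x)\cup\operatorname{supp}\theta(y)|\le s+1$ and $\|\theta(x)-\theta(y)\|\le2\|x-y\|/R^5$.*

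*Proof.* We construct $F_t$ and $\theta_t$ for $t=s,s-1,\dots,0$. Call a cascade *$F_t$-live* if each of its defects $(x,y,A)$ has $A\cap F_t(x)=\emptyset$. We maintain two invariants:

- (I) no $t$-cascade is $F_t$-live;
- (II) $\operatorname{supp}\theta_t(x)\cap F_t(y)=\emptyset$ whenever $\|x-y\|\le T$.

Start with $F_s\equiv\emptyset$ and $\theta_s\equiv e_1$. If there is an $s$-cascade with root $x$, report $\mathcal E_x$. Otherwise both invariants hold. Now suppose that they hold at level $t+1$.

*Finding the clusters.* Consider the roots of the $F_{t+1}$-live $t$-cascades. By (I), any two of them are at distance at most $4r_t$ or more than $19r_t$. Choose a maximal subset $C_t$ of these roots with pairwise distances greater than $4r_t$. Its points are then more than $19r_t$ apart, so the balls $B(z,8r_t)$, $z\in C_t$, are disjoint. Every root lies within $4r_t$ of a point of $C_t$.

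*Forbidding columns.* For $z\in C_t$, greedily choose a maximal family of $F_{t+1}$-live $t$-cascades with roots in $B(z,4r_t)$ and pairwise disjoint sets of columns. If the family reaches $2^{s-t}$ members, report $\mathcal E_z$. Otherwise let $\Phi_{t,z}$ be the set of all its columns, so that $|\Phi_{t,z}|\le2^s(s+1)$. Put $F_t=F_{t+1}\cup\Phi_{t,z}$ on each ball $B(z,5r_t)$, and $F_t=F_{t+1}$ elsewhere.

An $F_t$-live $t$-cascade would also be $F_{t+1}$-live, so its root would lie in some $B(z,4r_t)$. All its defects would be located in $B(z,5r_t)$, so its columns would avoid $\Phi_{t,z}$. This contradicts maximality and proves (I).

*Turning to a new column.* For each $z\in C_t$ we choose a column $a_{t,z}$ and turn $\theta$ toward it inside $B(z,7r_t)$. For each level $t'>t$, at most one ball $B(z',7r_{t'})$ with $z'\in C_{t'}$ meets $B(z,8r_t)$, since $14r_{t'}+16r_t<19r_{t'}$. Choose $a_{t,z}$ outside $\{1\}\cup\Phi_{t,z}$, and outside $\Phi_{t',z'}\cup\{a_{t',z'}\}$ for each such ball. At most $s2^s(s+1)+s<k$ columns are excluded, so a choice exists. It satisfies

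$$
a_{t,z}\notin F_t(y)\cup\operatorname{supp}\theta_{t+1}(y)\qquad\text{for all }y\in B(z,8r_t). \tag{6}
$$

For $x\in B(z,8r_t)$, define
$$
\varphi(x)=\frac\pi2\min\Big(1,\max\Big(0,\,7-\frac{\|x-z\|}{r_t}\Big)\Big),\qquad
\theta_t(x)=\cos\varphi(x)\,\theta_{t+1}(x)+\sin\varphi(x)\,e_{a_{t,z}} .
$$
Elsewhere put $\theta_t=\theta_{t+1}$. By (6), $\theta_t(x)$ is a unit vector.

To check (II), let $\|x-y\|\le T$ and recall that $T\le r_t$. If $y\in B(z,5r_t)$ for some $z\in C_t$, then $x\in B(z,6r_t)$. So $\theta_t(x)=e_{a_{t,z}}$, and (6) applies. Otherwise $F_t(y)=F_{t+1}(y)$. The support at $x$ can gain a column $a_{t,z}$ only if $x\in B(z,7r_t)$. In that case $y\in B(z,8r_t)$, and (6) applies again.

*Conclusion.* Take $\theta=\theta_0$ and $F=F_0$. Invariants (I) and (II) give (a) and (b).

For (c), let $\|x-y\|\le T$. If step $t$ changes the vector at $x$ or at $y$, then both points lie in a single ball $B(z,8r_t)$. The step therefore adds at most one column to the union of their supports. By the orthogonality in (6),
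$$
\|\theta_t(x)-\theta_t(y)\|\le\|\theta_{t+1}(x)-\theta_{t+1}(y)\|+|\varphi(x)-\varphi(y)|,
$$
and the last term is at most $\frac\pi2\|x-y\|/r_t$. There are $s$ steps, and $\frac\pi2\sum_t r_t^{-1}\le2/R^5$. This proves (c).

*Running time.* By (2), there are at most $|X|^2k^{s+1}\le|X|^2e^d=|X|^{O(1)}$ tests. Whether a test is a defect depends on the extreme singular values of one submatrix, and is decided by two checks of positive semidefiniteness. Given any set of permitted defects, the roots of the $t$-cascades made from them can be computed by recursion on $t$, together with one cascade for each root. This implements every search above. ∎

*Proof of Lemma 18.* Sample the $\Gamma_z$ and run Lemma 20. Whenever it reports an event, resample the variables of that event and run it again. By Lemmas 14 and 19, it returns $\theta$ and $F$ after $O(|X|)$ rounds in expectation. Define
$$
h(x)=M(x)\theta(x).
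$$

By (a), a test located at $x$ whose columns avoid $F(x)$ is not a defect. By (b) and (c), this applies to $(x,y,\operatorname{supp}\theta(x))$ for every $y\in B(x,T)$. Taking $y=x$ gives $\|h(x)\|\le\lambda$.

For $0<\|x-y\|\le T$, write
$$
h(x)-h(y)=\sigma_{xy}Z_{xy}\theta(x)+Z_{yy}\big(\theta(x)-\theta(y)\big).
$$
The first term has norm in $[\sigma_{xy}/\lambda,\ \lambda\sigma_{xy}]$. The union of the supports of $\theta(x)$ and $\theta(y)$ has at most $s+1$ columns and avoids $F(y)$. So the second term has norm at most $2\lambda\|x-y\|/R^5$.

With (3), this proves the Lipschitz bound for $\|x-y\|\le T$. For larger distances the bound follows from $\|h\|\le\lambda$. If $R\le\|x-y\|\le T$, then $\sigma_{xy}\ge1$, and
$$
\|h(x)-h(y)\|\ge\frac1\lambda-\frac{2\lambda}R\ge\frac1{2\lambda}. \qquad ∎
$$

*Proof of Corollary 11(ii).* Scale the embedding so that $r=1$. Observation 3 gives $p(G)\le(4/\alpha)^\delta$. It also shows that a graph ball of radius $t\ge2$ contains at most $(4t/\alpha)^\delta\le t^\rho$ vertices of $I$, for some $\rho\ge1$ with $\rho=O_\alpha(\delta)$.

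Given $N$, apply Lemma 17 to $I$ with the graph metric, with exponent $\rho$ and $R=\max(R_*,25\sqrt{\gamma_N})$. The map $f(v)=\frac R{24}\psi_{c(v)}$ is feasible. Centers at graph distance more than $2L$ have orthogonal images. If $N\ge2(2L)^\rho$, then at least half of any $N$-set $S$ is this far from any given center. The value of $f$ would then be at least $R^2/576>\gamma_N$, which is impossible.

Hence $\log N=O(\rho\log(\rho(2+\gamma_N)))$ for all $N$. It follows that $\Lambda_{1/2}(G)=O(\rho\log2\rho)$, and Theorem 6 completes the proof. ∎

### B.2 Proofs from Recoverability of Sparse Graphs

*Proof of Theorem 13.* Both parameters are at least $D_{1/2}(G)$, so the lower bound follows from Theorem 6.

For the upper bound, apply Lemma 9 with parameter $\frac12$, with $d=O(1+\Lambda_{1/2}(G))$ and $\beta=\max(R_*,(18\Delta)^2)$. Call two distinct vertices *competing* if their centers are close. Adjacent vertices compete, and each vertex competes with at most $Q=(\Delta+1)\beta^{10d}$ others.

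Take independent vectors $z_e,z_v\sim\mathcal N(0,I_m/m)$, one for each edge and one for each vertex, and set
$$
h(v)=\Delta^{-1/2}\Big(\sqrt{\Delta-\deg v}\;z_v+\sum_{e\ni v}z_e\Big).
$$
For $u\neq v$, the difference $h(u)-h(v)$ is a spherical Gaussian vector. Its expected squared norm is $2-2/\Delta$ if $u\sim v$, and $2$ otherwise.

For each competing pair, consider the event that this squared norm differs from its mean by more than $1/(2\Delta)$. By Lemma 15, its probability is at most $2e^{-m/(128\Delta^2)}$. It shares variables only with the events of pairs that meet $N[u]\cup N[v]$, and there are at most $2(\Delta+1)Q$ of these. Lemma 14 therefore finds $h$ avoiding all the events, with
$$
m=O(\Delta^2\log(\Delta Q))=O(d\,\Delta^2\log\Delta).
$$

Map $v$ to $(g(v),h(v))$. The squared length of an edge is positive and at most
$$
9\beta^{-1/2}+2-\frac2\Delta+\frac1{2\Delta}\ \le\ 2-\frac1\Delta .
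$$
The squared length of a non-edge is at least $2-1/(2\Delta)$ if its ends compete, and at least $4$ otherwise. Since
$$
\frac{2-1/(2\Delta)}{2-1/\Delta}>1+\frac1{4\Delta},
$$
the map is injective and $\alpha$-preserves $G$ throughout the stated range. After rescaling, it is also a representation in the sense of sphericity. ∎
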